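\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\rr{\mathfrak{r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A linear bound in Kreknin's theorem for gradings without small torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie algebra graded by an abelian group, with $d$ nonzero components. We show that, if each of their degrees has infinite order, or order greater than $5^{d/2}$, then $L$ has derived length at most $d$ and nilpotency class less than $2\cdot 3^{(d-1)/2}$. The bounds given by Kreknin's method are respectively exponential and doubly exponential in $d$. The key example is a Lie algebra with a nonsingular algebraic derivation in characteristic zero. The case of degrees of small order is not settled here.
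\end{abstract}

\maketitle

\section*{Introduction}

Several classical theorems assert that a Lie algebra is nilpotent, or solvable, as soon as it carries a suitable regular operator. This operator can be a nonsingular derivation (Jacobson \cite{Ja}), a fixed-point-free automorphism of prime order (Higman \cite{Hi}, Kreknin--Kostrikin \cite{KK}), or a fixed-point-free automorphism of any finite order $n$ (Kreknin \cite{Kr}). Each of these results is a statement about a graded Lie algebra whose component of degree $0$ vanishes. Kreknin's bound on the derived length is $2^n-2$, and it is an old problem to decide whether a linear bound holds, cf.\ \cite{Kh93}. The aim of this paper is to prove such a bound when the degrees are not of small order.

Here is the simplest situation. Let $L=\bigoplus_{i\neq 0}L_i$ be a $\ZZ$-graded Lie algebra with $d$ nonzero components. If all the degrees are positive, then each bracket raises the degree, and the class of $L$ is at most $d$. If both signs occur, then an iterated bracket can return to the same component many times. Our starting point is that it cannot return to the \emph{lowest} component, nor to the \emph{highest} one. Indeed, by the Poincar\'e--Birkhoff--Witt straightening, a loop can be rewritten so that it begins by going down, or so that it begins by going up. This remark can be iterated, provided that one works with all graded modules and not only with the adjoint module.

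The relevant parameter is the number $d$ of nonzero components. Shalev \cite{Sh} observed that Kreknin's argument bounds the derived length in terms of $d$ alone, by a function of order $2^d$. Bounds on the class in terms of $d$ were obtained by Khukhro \cite{Kh02} for gradings of prime order, and by Moens \cite{Mo} for arithmetically-free supports, which include the torsion-free case. They are of order $d^{2^d}$. We refer to \cite{BM} for applications to derivations. As far as we know, these are the best published estimates, even for $\ZZ$-gradings. Put
$$N_d=\begin{cases}3^{d/2}-1&\text{if $d$ is even,}\\ 2\cdot 3^{(d-1)/2}-1&\text{if $d$ is odd.}\end{cases}$$
We prove (Theorem \ref{main}) that, if every degree which occurs in $L$ has order greater than $5^{d/2}$, possibly infinite, then
$$\text{class of }L\leq N_d,\qquad \text{derived length of }L\leq \lceil\log_2(N_d+1)\rceil\leq d.$$
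So one exponential is removed from each of the two estimates. The first values are as follows:

\bigskip
\centerline{
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$d$ &1&2&3&4&5&6&7&8\\
\hline\hline
class at most &1&2&5&8&17&26&53&80\\
\hline
derived length at most &1&2&3&4&5&5&6&7\\
\hline
\end{tabular}}
\bigskip

This gives the linear bound for all gradings by torsion-free abelian groups, hence for derivations in characteristic zero. It falls short of Kreknin's original problem, since our hypothesis excludes a $\ZZ/n$-grading in which most residues occur. We also make no claim that the bounds are optimal.

The plan of the paper is as follows. In the first section we introduce the operator algebra of a graded module. Section 2 treats $\ZZ$-gradings, allowing a component of degree $0$ which acts nilpotently. Section 3 treats arbitrary abelian groups. In section 4 we apply the result to derivations, automorphisms and finite groups. The last section contains some variations.

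Finally, let us say a word about the method. The induction of section 2 adapts the argument which bounds the Loewy length of a quasi-hereditary algebra, due to Dlab and Ringel \cite{DR}. Qualitative nilpotency theorems for a degree $0$ component acting nilpotently are due to Bergen and Grzeszczuk \cite{BG}. The reduction of section 3 is a rectification argument of the kind used in additive number theory \cite{BLR}.

\bigskip
\noindent{\bf Notation.} Lie algebras and modules are over a commutative ring $\KK$, and no finiteness condition is imposed on them. The lower central series of $L$ is $\gamma_1L=L$, $\gamma_{n+1}L=[L,\gamma_nL]$. The derived series is $L^{(0)}=L$, $L^{(k+1)}=[L^{(k)},L^{(k)}]$. The \emph{class} is the least $c$ such that $\gamma_{c+1}L=0$, and the \emph{derived length} is the least $k$ such that $L^{(k)}=0$. Recall that $L^{(k)}\subset\gamma_{2^k}L$.

\section{Prerequisites: graded modules and their operators}

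\subsection{Graded modules} Let $G$ be an abelian group and let $L=\bigoplus_{g\in G}L_g$ be a graded Lie algebra. A \emph{graded $L$-module} is an $L$-module $V=\bigoplus_{a\in G}V_a$ such that $L_gV_a\subset V_{g+a}$. Its \emph{support} is the set of degrees $a$ such that $V_a\neq 0$.

We say that a subset $S$ of $L$ acts on $V$ with \emph{index at most $n$} if
$$x_1\cdots x_nV=0\quad\text{for all }x_1,\ldots,x_n\in S.$$
For $n=0$ this means that $V=0$. The Lie algebra $L$ has class at most $n$ if and only if it acts on its adjoint module with index at most $n$.

\subsection{The operator algebra}\label{operators} Suppose that $V$ has finite support. We denote by $e_a\in\End(V)$ the projection onto $V_a$. So $e_a=0$ outside the support, and $\sum_ae_a=1$. We use the same letter for an element of $L$ and for the operator that it defines. For $x\in L_g$ we have
\begin{equation}\label{shift}
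xe_a=e_{g+a}x.
\end{equation}

Let $R$ be the unital subalgebra of $\End(V)$ generated by $L$ and the $e_a$. By (\ref{shift}) it is spanned by the operators
$$x_1\cdots x_re_a,\qquad r\geq 0,$$
where the $x_i$ are homogeneous. Those with $r\geq 1$ span a two-sided ideal of $R$, denoted $\rr$.

\begin{lemma}[straightening]\label{straight}
Let $G=\ZZ$. Any nonempty product of homogeneous elements of $L$ is, as an operator, a sum of nonempty products $y_1\cdots y_s$ of homogeneous elements, with the same total degree, such that
$$\deg y_1\geq\cdots\geq\deg y_s.$$
The same statement holds with the inequalities reversed.
\end{lemma}

\begin{proof}
We argue by induction on the number of factors, and then on the number of pairs of factors which are in the wrong order. If two adjacent factors $x,y$ are in the wrong order, we replace $xy$ by $yx+[x,y]$. The first resulting product has fewer such pairs. The second one is shorter and still nonempty. The total degree is unchanged in both.
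\end{proof}

\section{Gradings by the integers}

In this section $L$ is a $\ZZ$-graded Lie algebra. We first describe the loops at an extreme degree of a module. Then we remove the two extreme degrees and proceed by induction.

\begin{lemma}\label{loops}
Let $V$ be a graded $L$-module with finite support, on which $L_0$ acts with index at most $m\geq 1$. If $a$ is the least or the greatest element of the support, then
$$(e_a\rr e_a)^m=0.$$
\end{lemma}

\begin{proof}
Suppose that $a$ is the least element. By (\ref{shift}), the $\KK$-module $e_a\rr e_a$ is spanned by the operators $y_1\cdots y_se_a$, where $s\geq 1$ and the $y_i$ are homogeneous of total degree $0$. By Lemma \ref{straight} we can assume that $y_s$ has the least degree among the factors.

If $\deg y_s<0$, then $y_se_a=0$ by minimality of $a$. Otherwise all the degrees are nonnegative, and so they are all $0$. Hence $e_a\rr e_a$ is spanned by operators $y_1\cdots y_se_a$ with $s\geq 1$ and all $y_i\in L_0$. The elements of $L_0$ commute with $e_a$, so a product of $m$ such operators vanishes.

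For the greatest element we use the opposite order.
\end{proof}

\subsection{The numbers $N_d(m)$} For $m\geq 1$ we put $N_0(m)=0$, $N_1(m)=m$ and
$$N_d(m)=(2m+1)N_{d-2}(m)+2m\qquad\text{for } d\geq 2.$$
Explicitly,
$$N_{2r}(m)=(2m+1)^r-1,\qquad N_{2r+1}(m)=(m+1)(2m+1)^r-1.$$
These numbers increase with $d$, and $N_d(1)=N_d$.

\begin{thm}\label{integers}
Let $V$ be a graded $L$-module whose support has at most $d$ elements. If $L_0$ acts on $V$ with index at most $m\geq 1$, then $L$ acts on $V$ with index at most $N_d(m)$.
\end{thm}

\begin{proof}
We use induction on $d$, for all modules at once. We can assume that the support has exactly $d$ elements. If $d=0$, then $V=0$. If $d=1$, then the homogeneous elements of nonzero degree act by $0$, and the statement is the hypothesis.

Let $d\geq 2$, and let $a$ and $b$ be the least and the greatest element of the support. In the operator algebra $R$ of $V$, consider the two-sided ideal
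$$J=Re_aR+Re_bR,$$
and put $W=R/J$. Left multiplication makes $W$ into an $L$-module. By (\ref{shift}), the decomposition $W=\bigoplus_ce_cW$ makes it into a graded $L$-module. Since $e_aW=e_bW=0$, its support has at most $d-2$ elements. Any product of $m$ elements of $L_0$ is zero in $R$, so $L_0$ acts on $W$ with index at most $m$.

By induction $L$ acts on $W$ with index at most $n=N_{d-2}(m)$. Applying this to the class of $1$, we see that
\begin{equation}\label{inJ}
x_1\cdots x_n\in J\quad\text{for all }x_1,\ldots,x_n\in L.
\end{equation}
When $d=2$ we have $n=0$, and (\ref{inJ}) reads $1=e_a+e_b\in J$.

Now take a product of $(2m+1)n+2m$ elements of $L$. We cut it into $2m+1$ blocks of length $n$, separated by $2m$ single factors. By (\ref{inJ}) it belongs to
$$J\,\rr\,J\,\rr\cdots\rr\,J\qquad(2m+1\text{ copies of }J).$$
Since $\rr$ is an ideal, the product is a sum of terms
$$u_0\,e_{c_1}\,u_1\,e_{c_2}\,u_2\cdots u_{2m}\,e_{c_{2m+1}}\,u_{2m+1},$$
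where $c_i\in\{a,b\}$, the elements $u_1,\ldots,u_{2m}$ are in $\rr$, and $u_0,u_{2m+1}$ are in $R$.

In such a term, one of the two idempotents occurs at least $m+1$ times. Call it $e$. What lies between two consecutive occurrences of $e$ belongs to $\rr$. So the term belongs to $R\,(e\rr e)^mR$, which is zero by Lemma \ref{loops}.
\end{proof}

\subsection{Remark} The ideal $J$ need not come from an ideal of $L$, and $W$ is a quotient of $R$, not of $V$. So the induction leaves the adjoint module at its first step. This is the reason for stating the theorem for arbitrary modules.

\section{Gradings by an abelian group}

The proof above uses the order of $\ZZ$. We now show that it is enough to know that the degrees are not of small order.

\begin{lemma}[rectification]\label{rectify}
Let $X$ be a subset with $d$ elements of an abelian group $G$. There is a map $w:X\to\ZZ$ such that

(a) $w(a)+w(b)=w(c)$ whenever $a,b,c\in X$ and $a+b=c$,

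(b) if $w(a)=0$, then $a$ has finite order, at most $5^{d/2}$.
\end{lemma}

\begin{proof}
Let $(\varepsilon_a)_{a\in X}$ be the standard basis of $\ZZ^X\subset\QQ^X$, and let $\pi:\ZZ^X\to G$ be the homomorphism given by $\pi(\varepsilon_a)=a$. We call \emph{relations} the vectors $\varepsilon_a+\varepsilon_b-\varepsilon_c$, where $a,b,c\in X$ and $a+b=c$. They lie in the kernel of $\pi$, and their Euclidean norm is at most $\sqrt5$. Let $\Lambda$ be their span over $\QQ$.

Since $\QQ$ is infinite, there is a linear form on $\QQ^X/\Lambda$ which is nonzero on every $\varepsilon_a$ not in $\Lambda$. After clearing denominators it gives a map $w$ satisfying (a), such that $w(a)=0$ only if $\varepsilon_a\in\Lambda$.

Suppose that $\varepsilon_a\in\Lambda$. Choose a basis $v_1,\ldots,v_r$ of $\Lambda$ made of relations, and a nonzero $r\times r$ minor $\Delta$ of the matrix whose rows are the $v_i$. By Cramer's rule $\Delta\varepsilon_a$ is an integer combination of the $v_i$. Applying $\pi$ we get $\Delta a=0$. By Hadamard's inequality $|\Delta|\leq 5^{r/2}\leq 5^{d/2}$, whence (b).
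\end{proof}

\begin{thm}\label{main}
Let $L$ be a Lie algebra graded by an abelian group, with $d\geq 1$ nonzero components. Suppose that each element of the support has infinite order, or order greater than $5^{d/2}$. Then $L$ is nilpotent of class at most $N_d$, and its derived length is at most
$$\lceil\log_2(N_d+1)\rceil\leq d.$$
\end{thm}

\begin{proof}
Let $X$ be the support of $L$, and let $w$ be given by Lemma \ref{rectify}. For $i\in\ZZ$ put
$$L_{(i)}=\bigoplus_{w(a)=i}L_a.$$
If $[L_a,L_b]\neq0$, then $a+b\in X$. So, by (a), this is a $\ZZ$-grading of the Lie algebra $L$. It has at most $d$ nonzero components, and $L_{(0)}=0$ by (b).

Theorem \ref{integers}, applied to the adjoint module with $m=1$, gives $\gamma_{N_d+1}L=0$. Therefore $L^{(k)}=0$ as soon as $2^k\geq N_d+1$. Finally we have
$$N_d+1\leq 2\cdot3^{(d-1)/2}\leq 2^d.\qedhere$$
\end{proof}

\section{Examples}

\subsection{Torsion-free gradings} If the grading group is torsion-free, then the hypothesis of Theorem \ref{main} reduces to $L_0=0$.

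The strictly upper triangular matrices of size $d+1$ form a $\ZZ$-graded Lie algebra with $d$ components. Its class is $d$ and its derived length is $\lfloor\log_2d\rfloor+1$. So our bounds are attained for $d=1$ and $d=2$.

\subsection{Derivations and automorphisms} Let $\KK$ be a field. An endomorphism of a vector space is \emph{algebraic} if it is killed by a nonzero polynomial. Its eigenvalues are taken in an algebraic closure of $\KK$. We obtain the following effective form of Jacobson's theorems, in which $L$ may be infinite dimensional.

\begin{cor}\label{derivations}
Let $L$ be a nonzero Lie algebra over a field $\KK$. Suppose that one of the following conditions holds:

(a) the characteristic of $\KK$ is zero or greater than $5^{d/2}$, and $L$ has an algebraic derivation with $d$ distinct eigenvalues, all nonzero,

(b) $L$ has an algebraic automorphism with $d$ distinct eigenvalues, none of which is a root of unity of order at most $5^{d/2}$.

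Then $L$ has class at most $N_d$ and derived length at most $d$.
\end{cor}

\begin{proof}
Extending the scalars changes neither the class nor the derived length, so we can suppose that $\KK$ is algebraically closed. Then $L$ is the direct sum of the generalized eigenspaces of the operator. They form a grading by the additive group of $\KK$ in case (a), and by its multiplicative group in case (b). Theorem \ref{main} applies to this grading.
\end{proof}

\subsection{Finite groups} For a $\ZZ/p$-grading with $p$ prime and $L_0=0$, the hypothesis of Theorem \ref{main} is $p>5^{d/2}$. The usual passage to the associated Lie ring, cf.\ \cite{Kh93}, gives the following consequence.

\begin{cor}
Let $\Gamma$ be a finite group with a fixed-point-free automorphism $\varphi$ of prime order $p$. Let $f\in\ZZ[t]$ be a monic polynomial of degree $d\geq1$ such that $f(\varphi)$ kills each quotient of the lower central series of $\Gamma$. If $p>5^{d/2}$, then $\Gamma$ has class at most $N_d$ and derived length at most $d$.
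\end{cor}

\begin{proof}
By Thompson's theorem \cite{Th}, a finite group with a fixed-point-free automorphism of prime order is nilpotent. So we can suppose that $\Gamma$ is a nontrivial $q$-group. We have $q\neq p$, since $|\Gamma|\equiv1$ modulo $p$.

Let $L$ be the Lie ring associated to the lower central series. It has the same class as $\Gamma$. Since the action is coprime, $\varphi$ has no nonzero fixed point in $L$. Let $\zeta$ be a primitive $p$th root of unity and let $\mathcal O=\ZZ_q[\zeta]$. This is a local ring, free over $\ZZ_q$, in which $p$ is invertible. So $L\otimes_{\ZZ_q}\mathcal O$ has the same class as $L$. It is $\ZZ/p$-graded by the eigenspaces of $\varphi$, and its component of degree $0$ vanishes.

If the component of degree $i$ is nonzero, then $f(\zeta^i)$ is not a unit of $\mathcal O$. The elements $\zeta^i$, $i\in\ZZ/p$, remain distinct in the residue field, so there are at most $d$ such components. By Theorem \ref{main} the class of $\Gamma$ is at most $N_d$. The bound on the derived length follows from $\Gamma^{(k)}\subset\gamma_{2^k}\Gamma$.
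\end{proof}

\section{Variations}

\subsection{Components of small order acting nilpotently} Let $L$ be graded by an abelian group, with $d$ nonzero components. Let $S$ be the sum of the components whose degree has order at most $5^{d/2}$, including $L_0$. If $S$ acts on $L$ with index at most $m\geq1$, then $L$ has class at most $N_d(m)$. Indeed, in the proof of Theorem \ref{main} we have $L_{(0)}\subset S$, and Theorem \ref{integers} applies. In particular the derived length is $O(d\log(m+1))$.

\subsection{Superalgebras} Lemma \ref{straight} only uses the fact that two homogeneous elements commute up to an invertible scalar, modulo a homogeneous element of $L$ whose degree is the sum of theirs. Therefore Theorems \ref{integers} and \ref{main} hold, with the same proofs, for graded Lie superalgebras.

\end{document}
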